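# A Trichotomy for the Size of Zero-Rate Codes over Additive Adversarial Channels

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how large a code can be when it corrects slightly more errors than any code of positive rate. An *additive channel* charges the adversary $d(a,y)$ for turning the letter $a$ into $y$, and gives it a budget of $pn$. Such a channel has a zero-rate threshold $\tau$, and codes for $p=\tau+\varepsilon$ have size at most a quantity $M(\varepsilon)$ that does not depend on $n$. The order of $M(\varepsilon)$ was known only for particular channels, where it is a small power of $1/\varepsilon$. The general upper bound came from Ramsey's theorem.

We show that $M(\varepsilon)$ need not be polynomial, and we classify its growth. Assume that some optimal input distribution uses every letter. Then $\log M(\varepsilon)=O(1/\varepsilon)$, and a four-letter channel attains this order. For channels without ties, $\log M(\varepsilon)$ is $\Theta(1/\varepsilon)$, or $\varepsilon^{-1/2}$ up to logarithmic factors, or $O(\log^2(1/\varepsilon))$. A linear-algebraic test decides which. When the optimal distribution is unique, we also determine exactly which channels have $M(\varepsilon)=\Theta(1/\varepsilon)$.

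Our starting point is the linear programming relaxation and weighted average radius that Resch, Yuan and Zhang used for the Hamming metric. In their setting the uniform weighting is the only optimal one. In general it is not, and the failure is measured by a skew-symmetric form, which we control with complex positive semidefinite kernels.

## 1 Introduction

A binary code that corrects a fraction $\frac14+\varepsilon$ of bit flips has $O(1/\varepsilon)$ codewords, whatever its length. This is Plotkin's bound [Plo60], and Levenshtein [Lev61] showed that it is tight. Below $\frac14$, codes of exponential size exist.

The same threshold phenomenon occurs for much more general errors. Let $d(a,y)\in[0,\infty]$ be the cost of turning an input letter $a$ into an output letter $y$. A code *corrects* $p$ if no received word can be reached from two codewords at total cost at most $pn$ each. We write $\tau$ for the zero-rate threshold, and $M(\varepsilon)$ for the largest size of a code of any length that corrects $\tau+\varepsilon$.

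**General channels.** Wang, Budkuley, Bogdanov and Jaggi [WBBJ19] identified the threshold for general adversarial channels, and Zhang, Budkuley and Jaggi [ZBJ20] extended this to list-decoding. Their converse extracts a subcode with nearly constant joint types and then symmetrizes it with a theorem of Komlós [Kom90]. The resulting size bound is a Ramsey number whose parameters grow with $1/\varepsilon$. Zhang [Zha21] points out that the true size had been studied only for special channels.

**Particular channels.** In those special cases the Ramsey bound is far from the truth.

- Alon, Bukh and Polyanskiy [ABP19] treated binary list-decoding where every ball must contain fewer than $L$ codewords. They obtained $\Theta(1/\varepsilon)$ for even $L$ and $\Theta(\varepsilon^{-3/2})$ for $L=3$.
- Resch, Yuan and Zhang [RYZ25] obtained $\Theta(1/\varepsilon)$ for list-decoding and list-recovery over all larger alphabets.
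- Polyanskii and Zhang [PZ23] obtained $\Theta(\varepsilon^{-3/2})$ for the Z-channel.

This leaves a basic question. How does $M(\varepsilon)$ grow for a general channel, and is it always polynomial?

### 1.1 Our results.

For letters $a,b$, take an output $y$ minimizing $d(a,y)+d(b,y)$, and put
$$D(a,b)=\tfrac12\big(d(a,y)+d(b,y)\big),\qquad A(a,b)=\tfrac12\big(d(a,y)-d(b,y)\big).$$
The channel is *tie-free* if $A(a,b)$ never depends on the choice of minimizer. The threshold is $\tau=\max_P D(P,P)$, taken over input distributions. We assume that some maximizer $P^*$ has full support. Let $V$ be the space of vectors with coordinate sum zero. Let $N\subseteq V$ consist of the directions in which $P^*$ can move while remaining a maximizer.

**Theorem 1.1** (Informal Version of Theorems 3.8 and 5.3). *For a tie-free channel, exactly one row of the following table applies.*

| Skew form $A$ | $\log M(\varepsilon)$ |
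|---|---|
| nonzero on $N\times N$ | $\Theta(1/\varepsilon)$ |
| zero on $N\times N$, nonzero on $N\times V$ | $\Omega(\varepsilon^{-1/2})$ and $O(\varepsilon^{-1/2}\log^3(1/\varepsilon))$ |
| zero on $N\times V$ | $\Omega(\log(1/\varepsilon))$ and $O(\log^2(1/\varepsilon))$ |

*The first row occurs on four input letters, and the second on three. The upper bounds also hold for channels with ties.*

When $P^*$ is the only maximizer, the third row can be refined.

**Theorem 1.2** (Informal Version of Theorems 4.1 and 5.4). *Suppose $N=\{0\}$.*

1. *If the channel has a tie, or $A=0$, then $M(\varepsilon)=\Theta(1/\varepsilon)$.*
2. *If it is tie-free and $A\ne0$ vanishes on $V\times V$, then $M(\varepsilon)=\Theta(\varepsilon^{-3/2})$.*
3. *Otherwise $M(\varepsilon)=\Omega(\varepsilon^{-2})$.*

The first two cases contain the theorems of Plotkin and of Polyanskii and Zhang on unique decoding. The third contains the *$q$-ary Z-channel* for $q\ge3$, where the adversary may lower any symbol at unit cost. For that channel we prove $M(\varepsilon)\ge\varepsilon^{-q/2+o(1)}$. So no single exponent works for all channels, even when $N=\{0\}$.

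We do not determine whether the third row of Theorem 1.1 is always polynomial. All our results concern unique decoding.

### 1.2 Technical Overview

**Weighted average radius.** Following [ABP19, RYZ25], we let the center of a ball be fractional and round it with a basic feasible solution. The minimax theorem then writes the Chebyshev radius of two words as a maximum of weighted average radii. The crucial property in [RYZ25] is that only the uniform weighting is optimal for random words. For an additive channel, this holds exactly when there is a tie.

Without ties, moving the weights is free to first order. Two words can then gain radius from the asymmetry $|A(x,x')|$ of their joint type. The coding condition becomes essentially
$$|A(x,x')|\ \ge\ Q(x,x')+\varepsilon ,$$
where $Q=\tau-D$ is positive semidefinite.

**Finding a symmetric pair.** Averaging over all pairs does not help, because $|A|$ is not linear. However, $iA$ is Hermitian, so it becomes positive semidefinite after adding a large enough positive definite form. Exponentiating and averaging over the phase gives a kernel that detects $|A|\le O(\varepsilon)$ and has diagonal $e^{O(1/\varepsilon)}$. Delsarte's argument [Del73] finishes the proof. The function of the phase that we use is a standard one in linear programming bounds.

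**Selecting a scale.** In the last two rows, $A$ is partly or wholly dominated by $Q$. This allows polynomial tests of much lower degree, but each test is valid only for pairs at one scale. We combine the tests with positive semidefinite weights that concentrate on the scale of each pair. These weights were suggested by Newman's rational approximation of $|x|$ [New64] and its use by Beigel, Reingold and Spielman [BRS95].

**Code construction.** Placing $2^r$ words at the leaves of a binary tree gives every pair asymmetry of order $1/r$. This logarithmic effect is classical: it is the one seen in the norm of the triangular projection [KP70]. The asymmetry costs nothing if it lies in $N$. If one of its two directions lies outside $N$, it has a quadratic cost, which produces the exponent $\frac12$.

### 1.3 Organization

Section 2 fixes notation. Section 3 proves the upper bounds of Theorem 1.1, and Section 4 those of Theorem 1.2. Section 5 gives the constructions, and Section 6 lists open problems.

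## 2 Preliminaries

Implied constants may depend on the channel, and $\varepsilon>0$ is sufficiently small.

| Symbol | Meaning |
|---|---|
| $\varphi_s$ | weighted average radius of two letters |
| $D,\ A,\ B$ | its value, skew part and kink at $s=0$ |
| $\tau,\ P^*$ | threshold and an optimal input distribution |
| $Q=\tau-D$ | gap to the threshold |
| $V,\ N$ | zero-sum vectors, and those with $Q(v,v)=0$ |
| $\hat x$ | the centered word $(e_{x_t}-P^*)_{t\le n}$ |

### 2.1 Additive Channels

A channel is a function $d:\mathcal X\times\mathcal Y\to[0,\infty]$ on finite alphabets. We assume:

- **(C1)** Every input has an output of cost $0$.
- **(C2)** For all $a,b\in\mathcal X$, the set $\mathcal Y_{ab}$ of outputs with finite cost from both is nonempty.

If (C2) fails for $a,b$, then $\{a,b\}^n$ corrects every budget. Let $d_{\max}$ be the largest finite cost.

**Definition 2.1** (Chebyshev radius). For $x,x'\in\mathcal X^n$, let
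$$\operatorname{rad}(x,x')=\frac1n\min_{y\in\mathcal Y^n}\max\Big\{\sum_t d(x_t,y_t),\ \sum_t d(x'_t,y_t)\Big\}.$$
A code *corrects* $p$ if all pairs of distinct codewords have radius greater than $p$.

We regard a matrix $F$ on $\mathcal X\times\mathcal X$ as a bilinear form, and a letter $a$ as the basis vector $e_a$. For two length-$n$ sequences of letters or vectors, we put $F(u,v)=\frac1n\sum_tF(u_t,v_t)$. A single vector stands for the constant sequence.

**Definition 2.2** (Weighted average radius). For $s\in[-1,1]$, let
$$\varphi_s(a,b)=\min_{y\in\mathcal Y_{ab}}\Big(\frac{1+s}2\,d(a,y)+\frac{1-s}2\,d(b,y)\Big),\qquad D=\varphi_0 .$$
Over the minimizers $y$ for $s=0$, write the least and greatest values of $\frac12(d(a,y)-d(b,y))$ as $A(a,b)-B(a,b)$ and $A(a,b)+B(a,b)$. The channel is *tie-free* if $B=0$.

Thus $A$ is skew-symmetric, $B$ is symmetric and nonnegative, and $D(a,a)=0$. Put $\tau=\max_PD(P,P)$ and $Q(a,b)=\tau-D(a,b)$. Our last assumption is:

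- **(C3)** We have $\tau>0$, and the maximum is attained at a distribution $P^*$ of full support.

Since $\operatorname{rad}\ge D$, random coding with expurgation gives positive rate for every $p<\tau$. Our upper bounds confirm that $\tau$ is the threshold.

### 2.2 Kernels

A *kernel* on a code $\mathcal C$ is a Hermitian matrix indexed by $\mathcal C$. Products, powers and exponentials of kernels are taken entrywise, and a number denotes the constant kernel. We write $T\succeq T'$ if $T-T'$ is positive semidefinite.

A positive semidefinite Hermitian form on letters induces a positive semidefinite kernel on words. By the Schur product theorem, $T\succeq c$ and $T'\succeq c'$ imply $TT'\succeq cc'$ for constants $c,c'\ge0$. In particular, $T\succeq0$ implies $e^T\succeq1$.

**Lemma 2.3.** *If a real kernel $T\succeq c>0$ is nonpositive off the diagonal, then $|\mathcal C|\le\max_xT(x,x)/c$. In particular, if a real kernel $S\succeq0$ is at most $\tau$ on the diagonal and at most $-\eta<0$ off it, then $|\mathcal C|\le1+\tau/\eta$.*

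*Proof.* We have $c|\mathcal C|^2\le\sum_{x,x'}T(x,x')\le\sum_xT(x,x)$. For the second claim, take $T=S+\eta$. ∎

## 3 Zero-Rate Codes for Additive Channels

### 3.1 Linear Programming Relaxation

**Lemma 3.1** ($\operatorname{rad}$ is close to the maximum of $\varphi_s$). *For all $x,x'\in\mathcal X^n$,*
$$\max_s\varphi_s(x,x')\le\operatorname{rad}(x,x')\le\max_s\varphi_s(x,x')+\frac{2d_{\max}}n .$$

*Proof.* Allow each $y_t$ to be a distribution on $\mathcal Y_{x_tx'_t}$, and use expected costs. The larger of the two costs is the maximum over $s$ of their weighted average. This average is affine in $y$ and in $s$, so the minimax theorem lets us minimize over $y$ first, one coordinate at a time. The relaxed radius is therefore $\max_s\varphi_s(x,x')$, which gives the first inequality.

The optimal relaxed centers are described by $n+2$ equations in nonnegative variables. There is one normalization per coordinate, and there are two cost constraints with slack variables. By Proposition A.1, some solution has at most $n+2$ nonzero variables. Each coordinate uses at least one, so at most two of the $y_t$ are not point masses. Rounding these changes each total cost by at most $2d_{\max}$. ∎

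### 3.2 Properties of $\varphi_s$

**Lemma 3.2.** *We have $\varphi_s\le D+sA-|s|B$ entrywise for $s\in[-1,1]$. There is $s_0\in(0,1]$ such that equality holds for $|s|\le s_0$.*

*Proof.* The objective in Definition 2.2 is $\frac12(d(a,y)+d(b,y))+\frac s2(d(a,y)-d(b,y))$. Restricting $y$ to the minimizers for $s=0$ gives the right-hand side. There are finitely many other outputs, and each is strictly worse when $|s|$ is small. ∎

Near $s=0$ we get $\varphi_s(P^*,P^*)=\tau-|s|B(P^*,P^*)$. So the uniform weighting is the unique maximizer exactly when the channel has a tie.

**Lemma 3.3.** *The form $Q$ is positive semidefinite, and $Q(P^*,\cdot)=0$.*

*Proof.* On the simplex, $Q(P,P)$ is nonnegative and vanishes at the interior point $P^*$. Hence $Q(P^*,v)=0$ and $Q(v,v)\ge0$ for all $v\in V$. Also $Q(P^*,P^*)=0$, and $P^*$ and $V$ together span the whole space. ∎

It follows that $N=\{v\in V:Q(v,v)=0\}$ is a subspace, that $Q(x,x')=Q(\hat x,\hat x')$, and that $Q(x,x)=\tau$.

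Call a code *$\varepsilon$-separated* if all distinct codewords satisfy
$$\max\{|A(x,x')|-B(x,x'),\,0\}\ \ge\ Q(x,x')+\varepsilon .\tag{1}$$
In particular, $|A|\ge Q+\varepsilon$ off the diagonal.

**Lemma 3.4.** *If $\mathcal C$ corrects $\tau+\varepsilon$, then there is an $\varepsilon$-separated code of size $\Omega(|\mathcal C|)$.*

*Proof.* Let $m=\lceil2d_{\max}/\tau\rceil$. If $n\le m$, then $|\mathcal C|=O(1)$ and a single word suffices. Otherwise keep the codewords with the most common prefix of length $m$, and delete this prefix.

By (C1), unnormalized radii do not decrease. By Lemma 3.1, each unnormalized relaxed radius then exceeds
$$(\tau+\varepsilon)n-2d_{\max}\ge(\tau+\varepsilon)(n-m).$$
Lemma 3.2 gives $\max_s\varphi_s\le\tau-Q+\max\{|A|-B,0\}$, and (1) follows. ∎

Define
$$A_0(x,x')=A(\hat x,\hat x'),\qquad \ell(x)=A(\hat x,P^*),\qquad R_0(x,x')=\frac1n\sum_t\hat x_t\cdot\hat x'_t .$$
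Then $|R_0|\le2$, and
$$A(x,x')=A_0(x,x')+\ell(x)-\ell(x').\tag{2}$$

**Lemma 3.5.** *Suppose that $A$ vanishes on $N\times N$ and put $\alpha=\frac12$, or that $A$ vanishes on $N\times V$ and put $\alpha=1$. Then there is a constant $C_0>0$ such that, for every $\delta>0$,*
$$H_\delta:=\frac Q\delta+R_0+\frac{iA_0}{C_0\delta^\alpha}\ \succeq\ 0 .$$

*Proof.* Write $|u|_Q=Q(u,u)^{1/2}$. Evaluating the Hermitian form at $u+iv$ with $u,v\in V$, we need
$$2|A(u,v)|\le C_0\delta^\alpha\Big(\frac{|u|_Q^2+|v|_Q^2}\delta+|u|^2+|v|^2\Big).$$
Decompose $u=u_N+u'$ with $u_N\in N$ and $u'\perp N$, so that $|u'|=O(|u|_Q)$. Decompose $v$ in the same way.

If $A$ vanishes on $N\times V$, then $|A(u,v)|=|A(u',v')|=O(|u|_Q|v|_Q)$. If it vanishes on $N\times N$, then
$$|A(u,v)|=|A(u',v)+A(u_N,v')|=O(|u|_Q|v|+|u||v|_Q).$$
In both cases the claim follows from the AM–GM inequality. ∎

### 3.3 Existence of Nearly Symmetric Pairs

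**Proposition 3.6.** *Let $S\succeq0$ be a real kernel on $\mathcal C$ with diagonal at most $\tau$. If $|A|\ge S+\varepsilon$ off the diagonal, then $\log|\mathcal C|=O(1/\varepsilon)$.*

*Proof.* Let $R(a,b)=\mathbb 1\{a=b\}$, let $c$ be the operator norm of the matrix $A$, and put $K=(\pi^2+1)/\varepsilon$. For $|\lambda|\le1$ we have $cR+i\lambda A\succeq0$, and hence
$$e^{KcR}e^{i\lambda KA}\succeq1.\tag{3}$$
Consider
$$w(u)=\int_{-1/2}^{1/2}\cos(\pi\lambda)e^{i\lambda u}\,d\lambda=\frac{2\pi\cos(u/2)}{\pi^2-u^2},\qquad F=w^2 .$$
Both $F(u)$ and $(\pi^2-u^2)F(u)=2\pi\cos(u/2)\,w(u)$ are Fourier transforms of nonnegative measures on $[-1,1]$. Their masses are $F(0)$ and $\pi^2F(0)$. Integrating (3) against these measures and using $S\succeq0$, we obtain
$$T:=e^{KcR}F(KA)\big(KS+\pi^2-K^2A^2\big)\succeq\pi^2F(0).$$

For distinct codewords put $u=K|A|$. Then $KS\le u-\pi^2-1$, so the last factor of $T$ is at most $u-u^2-1<0$. The other factors are nonnegative. On the diagonal, $A=0$ and $R=1$. Lemma 2.3 now gives
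$$|\mathcal C|\le e^{Kc}\big(1+K\tau/\pi^2\big).\qquad∎$$

The next proposition uses Lemma 3.5 to do better.

**Proposition 3.7.** *In the setting of Lemma 3.5, suppose that $|A_0|\ge Q+\varepsilon$ off the diagonal. Then*
$$\log|\mathcal C|=\begin{cases}O(\varepsilon^{-1/2}\log^3(1/\varepsilon)),&\alpha=\frac12,\\ O(\log^2(1/\varepsilon)),&\alpha=1.\end{cases}$$

*Proof.* Define the *scale* of a pair of distinct codewords by
$$\rho=\max\big\{\varepsilon,\ |Q|,\ (|A_0|/C_0)^{1/\alpha}\big\}.$$
It is at most a constant $\rho_{\max}$. Let $\mathcal D$ consist of the numbers $\varepsilon,2\varepsilon,4\varepsilon,\dots$ that are below $2\rho_{\max}$. For $\delta\in\mathcal D$, put
$$U=\frac Q\delta,\qquad W=\frac{A_0}{C_0\delta^\alpha},\qquad\lambda=\max\Big\{\frac\delta\rho,\frac\rho\delta\Big\}.$$
Then $H_\delta=U+R_0+iW$ and $|U|,|W|\le\lambda$. Fix $\Lambda=400^4$, and say that $\delta$ *fits* the pair if $\lambda\le\Lambda$.

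*Step 1: a dichotomy at a fitting scale.* There is a constant $c>0$ such that, whenever $\delta$ fits,
$$U\le-c\qquad\text{or}\qquad|A_0|\ge c\delta.\tag{4}$$
To see this, recall that $\rho\ge\delta/\Lambda$ and $|A_0|\ge Q+\varepsilon$, and consider the three possible values of $\rho$.

- If $\rho=\varepsilon$, then $Q\le-\rho/2$ or $|A_0|\ge\rho/2$.
- If $\rho=|Q|$, then $Q=-\rho$ or $|A_0|\ge\rho$.
- Otherwise $|A_0|=C_0\rho^\alpha\ge C_0\rho_{\max}^{\alpha-1}\rho$.

Let $Z=2\Lambda+2+H_\delta$, so that $Z\succeq1$, and let $\theta=\arg Z$. If $\delta$ fits, then $\Lambda\le\operatorname{Re}Z\le4\Lambda$ and $|W|\le\Lambda$. Hence $|Z|\ge1$ and $|W|/(8\Lambda)\le|\theta|\le\pi/4$. Since $\delta\ge\varepsilon$, the second alternative in (4) implies
$$|\theta|\ge\theta_0:=\frac{c\,\varepsilon^{1-\alpha}}{8\Lambda C_0}.$$

*Step 2: a test for one scale.* Let $k=\max\{2,\lceil4/\theta_0\rceil\}$. For a positive integer $h$, put $J=h(k-1)$ and
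$$F(\theta)=\Big(\frac{\sin k\theta}{k\sin\theta}\Big)^{2h}=\sum_{|j|\le J}f_je^{2ij\theta}.$$
The $f_j$ are nonnegative and sum to $1$. Since $F\ge0$, the largest of them is $f_0$, so $f_0\ge1/(2J+1)$.

For $\theta_0\le|\theta|\le\pi/4$ we have $F(\theta)\le4^{-h}$. Choose $h=O(\log k)$ so that $4^{-h}(1+\Lambda/c)\le f_0/4$. Define
$$T_\delta=\frac4{f_0}\,|Z|^{2J}\Big(F(\theta)\Big(1+\frac Uc\Big)-\frac{f_0}2\Big).$$
This real kernel has three properties.

- **(a)** $T_\delta\succeq1$. Indeed, $|Z|^{2J}e^{2ij\theta}=Z^{J+j}\bar Z^{J-j}\succeq1$. The coefficients of $F-f_0/2$ are nonnegative with sum at least $\frac12$, and $U\succeq0$.
- **(b)** If $\delta$ fits, then $T_\delta\le-1$. When $U\le-c$, the outer bracket is at most $-f_0/2$. When $|\theta|\ge\theta_0$, it is at most $-f_0/4$.
- **(c)** If $\delta$ does not fit, then $|Z|\le5\lambda$. Hence $|T_\delta|\le\lambda^{C_1J}$ for a constant integer $C_1$.

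*Step 3: weights that find the scale.* Let $E_\delta=1+H_\delta\bar H_\delta$, so that $E_\delta\succeq1$. Since $|R_0|\le2$,
$$\tfrac19(1+U^2+W^2)\le E_\delta\le9(1+U^2+W^2).$$
Put $\omega_\delta=\delta^{-1/2}/E_\delta$.

If $\delta<\rho$, then $\rho>\varepsilon$, and so $U^2+W^2\ge\rho/\delta$. If $\delta\ge\rho$, we use only $E_\delta\ge1$. In both cases
$$\omega_\delta\le9\rho^{-1/2}\lambda^{-1/2}.$$
Let $\delta_*\in\mathcal D$ lie in $[\rho,2\rho)$. It fits, and $E_{\delta_*}\le27$, so $\omega_{\delta_*}\ge\rho^{-1/2}/39$. Thus every $\delta$ that does not fit satisfies
$$\omega_\delta/\omega_{\delta_*}\le400\lambda^{-1/2}\le\lambda^{-1/4}.$$
Take $m=4(C_1J+1)$. By (b) and (c),
$$\sum_{\delta\in\mathcal D}\omega_\delta^mT_\delta\le\omega_{\delta_*}^m\Big(-1+\sum_{\delta:\,\lambda>\Lambda}\lambda^{-1}\Big)\le\omega_{\delta_*}^m\Big(-1+\frac4\Lambda\Big)<0 .$$

*Step 4: clearing denominators.* Multiply this sum by $\prod_\delta E_\delta^m$. We find that
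$$T=\sum_{\delta\in\mathcal D}\delta^{-m/2}\,T_\delta\prod_{\delta'\ne\delta}E_{\delta'}^m$$
is negative off the diagonal. By (a) and the Schur product theorem, $T\succeq\varepsilon^{-m/2}\succeq1$.

On the diagonal, $E_\delta\le\varepsilon^{-O(1)}$ and $|T_\delta|\le\varepsilon^{-O(J)}$. As $|\mathcal D|=O(\log(1/\varepsilon))$, Lemma 2.3 gives
$$\log|\mathcal C|=O\big(J\log^2(1/\varepsilon)\big).$$
Finally, $J=O(\varepsilon^{-1/2}\log(1/\varepsilon))$ if $\alpha=\frac12$, and $J=O(1)$ if $\alpha=1$. ∎

### 3.4 Putting Everything Together

**Theorem 3.8.** *Every channel satisfying (C1)–(C3) has $\log M(\varepsilon)=O(1/\varepsilon)$. Moreover:*

1. *If $A$ vanishes on $N\times N$, then $\log M(\varepsilon)=O(\varepsilon^{-1/2}\log^3(1/\varepsilon))$.*
2. *If $A$ vanishes on $N\times V$, then $\log M(\varepsilon)=O(\log^2(1/\varepsilon))$.*

*Proof.* By Lemma 3.4, it suffices to bound an $\varepsilon$-separated code. The first claim is Proposition 3.6 with $S=Q$.

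For the others, split the code into $O(1/\varepsilon)$ classes, on each of which $\ell$ varies by at most $\varepsilon/2$. By (1) and (2), each class satisfies $|A_0|\ge Q+\varepsilon/2$ off the diagonal. Now apply Proposition 3.7 to each class. ∎

**Remark 3.9.** For $|\mathcal X|\le4$, the bound $\log M(\varepsilon)=O(1/\varepsilon)$ needs only $\tau>0$, and not full support. Indeed, $Q(P,P)\ge0$ on the simplex. By Proposition A.2, $Q$ is therefore entrywise at least some positive semidefinite $S$, to which Proposition 3.6 applies.

## 4 Channels with a Unique Optimal Distribution

Throughout this section $N=\{0\}$, so $Q$ is positive definite on $V$. The first argument below follows the scheme of [ABP19, RYZ25]: biased subcodes are small, so the uniform weighting governs most pairs. The second adapts the slicing argument of [PZ23].

**Theorem 4.1.** *Suppose $N=\{0\}$. If the channel has a tie, or $A=0$, then $M(\varepsilon)=O(1/\varepsilon)$. If $A$ vanishes on $V\times V$, then $M(\varepsilon)=O(\varepsilon^{-3/2})$.*

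*Proof.* Let $\mathcal C$ be $\varepsilon$-separated. If $A=0$, then $Q\le-\varepsilon$ off the diagonal, and Lemma 2.3 applies.

*Biased subcodes.* Fix a constant $\eta>0$, and let $g(x)=\frac1n\sum_t\hat x_t\cdot u_t$ for vectors $u_t$ of bounded norm. We claim that only $O(1)$ codewords have $g(x)\ge\eta$.

Since $Q$ is definite on $V$, we can write $g(x)=Q(\hat x,w)$ for a bounded sequence $w$ in $V$. We may assume $w\ne0$. The kernel
$$S(x,x')=Q(x,x')-\frac{g(x)g(x')}{Q(w,w)}\tag{5}$$
is positive semidefinite, because it is the Gram matrix after projecting away from $w$. On the codewords with $g\ge\eta$, we have $|A|\ge S+\Omega(1)$ off the diagonal. Proposition 3.6 proves the claim.

*Channels with a tie.* Here $b:=B(P^*,P^*)>0$. Join two codewords if $|A|>B$, that is, if one of the forms $L=\pm A-B$ is positive on them. We have
$$L(x,x')=-b+L(\hat x,P^*)+L(P^*,\hat x')+L(\hat x,\hat x').$$
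Discard the words for which $L(\hat x,P^*)\ge b/4$ or $L(P^*,\hat x)\ge b/4$ for either sign. By the claim, there are $O(1)$ of them.

Every remaining neighbour $x'$ of a remaining word $x$ has $L(\hat x,\hat x')>b/2$ for one of the two signs. By the claim again, the remaining graph has bounded degree. It is therefore a union of $O(1)$ independent sets. On each of them, (1) gives $Q\le-\varepsilon$ off the diagonal, so each has size $O(1/\varepsilon)$.

*Channels with $A_0=0$.* Assume $A\ne0$. Now (1) and (2) give
$$|\ell(x)-\ell(x')|\ge Q(x,x')+\varepsilon.$$
Write $\ell(x)=Q(\hat x,w)$ for a fixed nonzero $w\in V$. Put $c=1/Q(w,w)$, and define $S$ by (5) with $g=\ell$.

Cover $[-\sqrt\varepsilon,\sqrt\varepsilon]$ by $O(\varepsilon^{-1/2})$ intervals of length $\varepsilon/2$. Distinct words whose values of $\ell$ lie in one interval have $Q\le-\varepsilon/2$. So each interval contains $O(1/\varepsilon)$ words.

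Next let $\eta=2^j\sqrt\varepsilon=O(1)$ with $j\ge0$. Cover $[\eta,2\eta]$ and $[-2\eta,-\eta]$ by $O(1/\eta)$ subintervals of length at most $c\eta^2/2$. Within one subinterval,
$$S\le c\eta^2/2-c\eta^2=-c\eta^2/2$$
off the diagonal, so it contains $O(\eta^{-2})$ words. Summing $O(\eta^{-3})$ over $j$ gives $O(\varepsilon^{-3/2})$. ∎

## 5 Code Construction

All our codes are obtained by sampling columns independently.

**Lemma 5.1.** *Let $\pi_1,\dots,\pi_M$ be jointly distributed random probability vectors on $\mathcal X$. Put $q_{jk}=\mathbb E\,Q(\pi_j,\pi_k)$ and $a_{jk}=\mathbb E\,A(\pi_j,\pi_k)$. Then $M(\varepsilon)\ge M$ if either of the following holds:*

1. *$-q_{jk}>\varepsilon$ for all $j\ne k$.*
2. *The channel is tie-free, and $s_0|a_{jk}|-q_{jk}>\varepsilon$ for all $j\ne k$.*

*Proof.* For each of $n$ coordinates, draw a fresh copy of $(\pi_j)_j$. Then draw the letters of the $M$ words independently from these distributions. By the law of large numbers, $Q(x_j,x_k)\to q_{jk}$ and $A(x_j,x_k)\to a_{jk}$ as $n\to\infty$.

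By Lemmas 3.1 and 3.2, the radius is always at least $\tau-Q$. For tie-free channels it is at least $\tau-Q+s_0|A|$. So for large $n$, with high probability all radii exceed $\tau+\varepsilon$. In particular, the words are distinct. ∎

**Lemma 5.2.** *Let $u,v\in V$ satisfy $|u(a)|+|v(a)|\le P^*(a)$ for all $a$. Let $Z_1,\dots,Z_M$ be complex random variables with $|Z_j|\le1$, and put $G_{jk}=\mathbb E\,Z_j\bar Z_k$. Then there are $\pi_j$ as in Lemma 5.1 with*
$$q_{jk}=\tfrac12\big(Q(u,u)+Q(v,v)\big)\operatorname{Re}G_{jk},\qquad|a_{jk}|=|A(u,v)|\,|\operatorname{Im}G_{jk}|.$$

*Proof.* Let $\zeta$ be an independent uniform fourth root of unity, and put
$$\pi_j=P^*+\operatorname{Re}(\zeta Z_j)\,u+\operatorname{Im}(\zeta Z_j)\,v .$$
Since $\mathbb E\zeta=\mathbb E\zeta^2=0$,
$$\mathbb E\,\pi_j\otimes\pi_k=P^*\otimes P^*+\tfrac12\operatorname{Re}G_{jk}\,(u\otimes u+v\otimes v)+\tfrac12\operatorname{Im}G_{jk}\,(v\otimes u-u\otimes v).$$
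Evaluating $Q$ and $A$ on this tensor gives the claim. ∎

The size condition on $u,v$ can always be met by scaling, because $P^*$ has full support.

**Theorem 5.3.** *Every channel satisfying (C1)–(C3) has $M(\varepsilon)=\Omega(1/\varepsilon)$. If the channel is tie-free, then:*

1. *If $A$ is nonzero on $N\times N$, then $\log M(\varepsilon)=\Omega(1/\varepsilon)$.*
2. *If $A$ is nonzero on $N\times V$, then $\log M(\varepsilon)=\Omega(\varepsilon^{-1/2})$.*

*Proof.* For the first claim we use the usual simplex construction. Since $\tau>0$, there is a small $v\in V$ with $Q(v,v)>0$. For even $M$, let $\xi\in\{\pm1\}^M$ be uniform among the vectors with sum zero, and put $\pi_j=P^*+\xi_jv$. Then $q_{jk}=-Q(v,v)/(M-1)$, and Lemma 5.1 applies.

For the other claims, index $2^r$ words by strings $\sigma\in\{0,1\}^r$. Choose a level $l\in\{1,\dots,r\}$ uniformly, and give each string $\sigma'$ of length $l-1$ an independent uniform sign $\xi_{\sigma'}$. Put
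$$Z_\sigma=\xi_{\sigma_1\cdots\sigma_{l-1}}\cdot i^{\sigma_l}.$$
Suppose that two strings first differ in position $l_0$. Then each earlier level contributes $1$ to their correlation, level $l_0$ contributes $\pm i$, and each later level contributes $0$. Hence
$$G=\frac{l_0-1\pm i}r .$$

In case 1, take small $u,v\in N$ with $A(u,v)\ne0$. Lemma 5.2 gives $q_{jk}=0$ and $|a_{jk}|=|A(u,v)|/r$. So we may take $\varepsilon=\Omega(1/r)$.

In case 2, take small $u\in N$ and $v\in V$ with $A(u,v)\ne0$, and apply Lemma 5.2 to $u$ and $\eta v/r$. We get
$$s_0|a_{jk}|-q_{jk}\ge\frac{s_0\eta|A(u,v)|-\frac12\eta^2Q(v,v)}{r^2}.$$
For a small constant $\eta>0$, this is $\Omega(1/r^2)$. ∎

**Examples.** Take input letters $\mathbb Z_4$. The outputs are the letters themselves and the unordered pairs of distinct letters. Set
$$d(a,a)=0,\qquad d(a,\{a,a+1\})=1,\qquad d(a,\{a,a-1\})=d(a,\{a,a+2\})=0,$$
and let all other costs be infinite.

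This channel is tie-free. It has $D(a,b)=\frac12$ when $a-b$ is odd and $D(a,b)=0$ otherwise, while $A(a,a+1)=\frac12$ and $A(a,a+2)=0$. Thus $D(P,P)=P(\text{even})P(\text{odd})$, so $\tau=\frac14$ and the uniform distribution is optimal. The vectors $e_0-e_2$ and $e_1-e_3$ lie in $N$, and $A(e_0-e_2,e_1-e_3)=2$. Therefore
$$M(\varepsilon)=\exp(\Theta(1/\varepsilon)).$$
By Remark 3.9, this is the worst possible order on four letters.

Now delete the input letter $3$. Then $P^*=(\frac14,\frac12,\frac14)$ is optimal and $N$ is spanned by $e_0-e_2$. Also $A(e_0-e_2,e_1-e_0)=1$. This three-letter channel therefore has
$$M(\varepsilon)=\exp\big(\varepsilon^{-1/2+o(1)}\big).$$

It remains to treat $N=\{0\}$. Define
$$\kappa=\max_{\substack{u,v\in V\\ (u,v)\ne(0,0)}}\frac{2|A(u,v)|}{Q(u,u)+Q(v,v)} .$$

**Theorem 5.4.** *Suppose that the channel is tie-free, $N=\{0\}$ and $A\ne0$.*

1. *If $\kappa=0$, then $M(\varepsilon)=\Omega(\varepsilon^{-3/2})$.*
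2. *If $\kappa>0$, then $M(\varepsilon)=\Omega(\varepsilon^{-2})$ and $M(\varepsilon)\ge\varepsilon^{-\pi/(2\beta)+o(1)}$, where $\beta\in(0,\pi/2)$ is given by $\cot\beta=s_0\kappa$.*

*Proof.* For part 1 we stack simplex codes of different weights, as in [PZ23]. Since $A\ne0$ vanishes on $V\times V$, there is a small $v\in V$ with $A(v,P^*)\ne0$. Fix a large constant $C$ and let $m$ be even.

For $1\le j\le\sqrt m/(2C)$, let $\xi_j\in\{\pm1\}^m$ be independent uniform vectors with sum zero. Put $b_j=Cj/m$ and
$$\pi_{j,k}=P^*+(b_j+\xi_{j,k})\,v\qquad(1\le k\le m).$$
Note that $b_j^2\le1/(4m)$. For two words with the same $j$, the expectation of $Q$ is at most $-Q(v,v)/(2m)$. For different values of $j$, it is at most $Q(v,v)/(4m)$, while the expectation of $A$ has absolute value at least $C|A(v,P^*)|/m$. For large $C$, Lemma 5.1 gives $\Omega(m^{3/2})$ words with $\varepsilon=\Omega(1/m)$.

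For part 2, take small $u,v$ attaining $\kappa$. By Lemma 5.2, the quantity $s_0|a_{jk}|-q_{jk}$ is a positive constant times
$$s_0\kappa|\operatorname{Im}G_{jk}|-\operatorname{Re}G_{jk}=|G_{jk}|\,\frac{\sin(|\arg G_{jk}|-\beta)}{\sin\beta}.\tag{6}$$

First let $M\equiv3\pmod4$ be prime, let $t$ be a uniform nonzero square modulo $M$, and put $Z_j=e^{2\pi ijt/M}$. The quadratic Gauss sum gives $G_{jk}=(-1\pm i\sqrt M)/(M-1)$ for $j\ne k$. So (6) is $\Omega(M^{-1/2})$. Such primes occur in every sufficiently large interval $[x,2x]$, which proves the first bound.

Next fix $a\in(2\beta/\pi,1)$. Let $\omega$ have the Gamma distribution with shape $a$ and scale $1$, and put $Z_j=e^{iCj\omega}$. Then
$$G_{jk}=\big(1-iC(j-k)\big)^{-a}.$$
For a large constant $C$ and $j\ne k$, we have $\beta<a\arctan C\le|\arg G_{jk}|<\pi/2$ and $|G_{jk}|=\Omega(M^{-a})$. So (6) is $\Omega(M^{-a})$. Letting $a$ decrease to $2\beta/\pi$ proves the second bound. ∎

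**Corollary 5.5.** *For $q\ge3$, the $q$-ary Z-channel has $\tau=\frac12(1-\frac1q)$ and*
$$\varepsilon^{-\max\{2,\,q/2\}+o(1)}\le M(\varepsilon)\le\exp\big(O(\log^2(1/\varepsilon))\big).$$

*Proof.* Here $d(a,y)$ equals $0$, $1$ or $\infty$ according as $y=a$, $y<a$ or $y>a$. The output $\min\{a,b\}$ is optimal for every weighting, and it is the only minimizer for $s=0$. So the channel is tie-free with $s_0=1$, and
$$D(a,b)=\tfrac12\mathbb 1\{a\ne b\},\qquad A(a,b)=\tfrac12\operatorname{sgn}(a-b).$$
Thus $P^*$ is uniform, $Q(v,v)=\frac12|v|^2$ on $V$, and $N=\{0\}$.

Take $u(a)=\cos(2\pi a/q)$ and $v(a)=\sin(2\pi a/q)$. Then $Q(u,u)+Q(v,v)=q/2$, and
$$|A(u,v)|=\frac12\sum_{k=1}^{q-1}(q-k)\sin\frac{2\pi k}q=\frac q4\cot\frac\pi q .$$
Hence $\kappa\ge\cot(\pi/q)$ and $\beta\le\pi/q$. Apply Theorems 5.4 and 3.8. ∎

## 6 Conclusion

Codes beyond the Plotkin point can be exponentially large in $1/\varepsilon$. For tie-free channels satisfying (C1)–(C3), the position of the skew form $A$ relative to the optimal input distributions determines the limit of $\log\log M(\varepsilon)/\log(1/\varepsilon)$, which is $1$, $\frac12$ or $0$. Several questions remain.

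- In the third regime our upper bound is quasi-polynomial, while our constructions are polynomial. We do not know which is correct, even for the ternary Z-channel. In the second regime, a factor $\log^3(1/\varepsilon)$ separates the bounds on $\log M(\varepsilon)$.
- For channels that have both a tie and several optimal distributions, the upper bounds of Theorem 3.8 need not be tight.
- On five or more letters, our proof uses the full-support assumption. Does $\log M(\varepsilon)=O(1/\varepsilon)$ hold without it?
- The relaxation of Section 3.1 extends to list-decoding, but our kernels are functions of pairs. An analogous classification for larger lists would need a way to control multilinear asymmetries.

## A Auxiliary lemmas

**Proposition A.1** (Basic feasible solutions, [MG07, Section 4.2]). *If a system of $m$ linear equations has a nonnegative solution, then it has a nonnegative solution with at most $m$ nonzero entries.*

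**Proposition A.2** ([Dia62]). *Let $Q$ be a real symmetric matrix of order at most $4$ with $Q(v,v)\ge0$ for all entrywise nonnegative $v$. Then $Q$ is the sum of a positive semidefinite matrix and an entrywise nonnegative matrix.*
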